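\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\d}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title{The bifurcation diagrams of simultaneous handle slides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimensions and indices in which the bifurcation diagram of a generic configuration of handle slides is always dual to a convex polytope. On an $m$-manifold this happens precisely in the indices $1$ and $m-1$, and the polytope is then a Minkowski sum of Stasheff polytopes. We also prove that a generic chain of handle slides gives a Stasheff polytope in every dimension and index.
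\end{abstract}

\maketitle

\section{Introduction} \label{S1}

The subject of this paper is the way in which a gradient flow bifurcates when several handle slides occur at once. A handle slide is a trajectory joining two critical points of the same index. A collection of $n$ slides forms a directed graph, called a catastrophe, and it is unfolded by $n$ parameters. Consecutive slides can be glued together, so the parameter space contains a wall for each path in the graph. For $n=2$ the walls bound four or five regions. These diagrams give the Steinberg relations in the work of Hatcher and Wagoner~\cite{HW}, and they belong to the theory of two-parameter families of gradients due to Dias Carneiro and Palis~\cite{CP}. Kapranov and Saito~\cite{KS} discovered that longer chains of slides lead to Stasheff polytopes, and they proposed a description of general catastrophes by polyhedra, parallel to the higher syzygies among the Steinberg relations. The problem which arises is to decide whether the diagram of a generic catastrophe really is dual to a polytope.

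We solve this problem for every dimension~$m$ and index~$k$. If $k=1$ or $k=m-1$, and hence whenever $m\leq 3$, the answer is positive for every graph: the diagram is homeomorphic to the normal fan of an explicit Minkowski sum of Stasheff polytopes. For a chain the answer is positive in all dimensions and indices, and one gets a single Stasheff polytope. If $2\leq k\leq m-2$ then the general answer is negative: there are generic catastrophes with six edges whose strata do not form a regular cell complex of any kind. We also find that the polytope, when it exists, need not be determined by the graph. We know of no earlier theorem for arbitrary graphs, and of no proof for chains which covers arbitrary generic unfoldings. The precise formulation of the problem is ours, and the proofs use no results from~\cite{KS}.

The method is to compare the walls with those of a piecewise linear model. The actual walls are the zero sets of gap functions, in the manner of Lin~\cite{Lin}. Along a single path the model is one of the Cambrian fans of Reading and Speyer \cite{R,RS}, which were realised by Stasheff polytopes by Hohlweg and Lange~\cite{HL}. We combine different paths by forming a Minkowski sum, a device taken from Padrol, Pilaud and Ritter~\cite{PPR}.

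The sections are arranged as follows. Section~\ref{S2} defines catastrophes and their generic unfoldings, and Section~\ref{S3} describes the model. Sections \ref{S4} and~\ref{S5} contain estimates for unstable manifolds, and Section~\ref{S6} gives equations for the walls. The homeomorphism is constructed in Section~\ref{S7} and the examples are given in Section~\ref{S8}. The conclusions are drawn in Section~\ref{S9} (Theorems \ref{T9.1} and~\ref{T9.2}).

The main difficulty is that passage near a critical point raises distances to a power which varies with all the parameters, including those of later edges. We therefore use two copies of the parameter. The first copy determines the vector field near the critical points and along the edges; the second determines how far the edges are broken. With the first copy fixed, the equations are triangular and the walls can be straightened one edge at a time. We show that a gap of size~$t$ then has derivative $O(t\log(1/t))$ with respect to the first copy. The contraction principle allows us to make the two copies equal again.

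\section{Catastrophes and their unfoldings} \label{S2}

Let $X$ be the negative gradient of a smooth Morse function on a Riemannian manifold of dimension~$m$. The index of a critical point is the dimension of its unstable manifold. We fix $k$ with $0<k<m$ and we write $l=m-k$.

\begin{definition} \label{D2.1}
A \emph{catastrophe} of index~$k$ is a finite directed graph~$\Gamma$ whose vertices are critical points of index~$k$ and whose edges are distinct trajectories between them. Along each edge, the tangent spaces to the unstable manifold of the source and to the stable manifold of the target are required to meet only in the direction of the flow.
\end{definition}

The graph has no directed cycles. We write $E$ for the set of edges. A \emph{path} is a sequence of edges $e_1\ldots e_n$ with $n\geq 1$ such that the target of each edge is the source of the next. A \emph{chain} is a catastrophe consisting of a single path.

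\begin{definition} \label{D2.2}
An \emph{unfolding} is a smooth family of vector fields~$X_u$, defined for $u$ near~$0$ in~$\R^E$, such that $X_0=X$. Fix a small neighbourhood~$N$ of~$\Gamma$. The \emph{wall}~$W_\pi$ of a path~$\pi$ is the set of~$u$ such that $X_u$ has a trajectory in~$N$ which runs alongside~$\pi$ and joins the zeros near the two ends of~$\pi$. The \emph{type} of~$u$ is the set of paths~$\pi$ such that $u\in W_\pi$. The \emph{strata} of a neighbourhood of~$0$ are the connected components of its subsets of constant type. This decomposition is the \emph{bifurcation diagram}.
\end{definition}

An unfolding may be obtained by varying the function, the metric, or both.

\begin{definition} \label{D2.3}
The bifurcation diagram is \emph{dual to} a convex polytope~$P$ in~$\R^E$ if there is a homeomorphism, fixing~$0$, from an open ball centred at~$0$ onto a neighbourhood~$U$ of~$0$, which takes the intersections of the ball with the relatively open cones of the normal fan of~$P$ onto the strata of~$U$.
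\end{definition}

In this situation $U$ can be taken arbitrarily small, and the closure of a stratum in~$U$ is a union of strata.

We will now say which unfoldings are generic. The first condition concerns the vertices.

\begin{definition} \label{D2.4}
An unfolding is \emph{linearisable} if, for each vertex and each finite~$r$, there are coordinates $(x,y)\in\R^l\times\R^k$, jointly of class~$C^r$ in the point and in~$u$ for small~$u$, in which $X_u$ is given by
$$\dot x=-\Lambda(u)x,\quad \dot y=M(u)y.$$
Here $\Lambda$ and~$M$ are diagonal matrices with positive diagonal entries, the first entries being $\lambda$ and~$\mu$, and each diagonal entry of $\Lambda-\lambda$ or $M-\mu$ is either identically zero or positive. The \emph{exponent} of the vertex is the function $\nu=\lambda/\mu$.
\end{definition}

We scale the coordinates so that the box $|x|\leq 1$, $|y|\leq 1$ is small; it then meets~$\Gamma$ only in the ends of the incident edges. We write $\bar x$ and~$\bar y$ for the components of vectors $x$ and~$y$ in the eigenspaces of $\lambda$ and~$\mu$.

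\begin{notation} \label{N2.5}
An edge~$e$ leaves the box of its source at a point $(0,\beta_e)$ and enters the box of its target at a point $(\alpha_e,0)$. Let $\beta_e(a)$, for $a$ near~$0$ in~$\R^{k-1}$, parametrise the unit sphere near $\beta_e(0)=\beta_e$. The points $(x,\beta_e(a))$ form a cross-section~$\Sigma_e$ with coordinates $(a,x)$. The trajectory of~$X_u$ through such a point enters the box of the target at a point
$$\bigl(\xi_e(a,x,u),\ \eta_e(a,x,u)\bigr).$$
By Definition~\ref{D2.1}, the image of $\d_a\eta_e(0,0,0)$ is a hyperplane in~$\R^k$. Choose a vector~$n_e$ outside it, let $\phi_e$ be the linear form which vanishes on the hyperplane and has value~$1$ on~$n_e$, and let
$$\psi_e=\phi_e\circ\d_x\eta_e(0,0,0).$$
For small~$u$ there is a unique small~$a$ such that $\eta_e(a,0,u)$ is a multiple of~$n_e$. The coefficient of~$n_e$ is the \emph{splitting function} of~$e$.
\end{notation}

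\begin{definition} \label{D2.6}
An unfolding is \emph{generic} if it satisfies the following conditions.

(1) It is linearisable.

(2) The splitting functions have independent differentials at $u=0$.

(3) For each path $ef$ the numbers $\phi_e(\bar\beta_f)$ and $\psi_f(\bar\alpha_e)$ are not zero.

The signs of the two numbers in~(3) are denoted $\e(e,f)$ and $\delta(e,f)$ respectively.
\end{definition}

From now on all unfoldings are generic, and we use the splitting functions as the coordinates~$u_e$. The sign $\e(e,f)$ will tell us on which side a trajectory must miss the target of~$e$ in order to continue along~$f$, and $\delta(e,f)$ will tell us on which side of~$f$ it then emerges.

\begin{remark} \label{R2.7}
The linearisation theorem with parameters (\cite{T}; see also~\cite{IY}) states that a smooth family of vector fields is $C^r$-conjugate to a linear family near a non-resonant hyperbolic zero, for every finite~$r$. Condition~(1) therefore holds for all unfoldings if the eigenvalues at each vertex are rationally independent. In that case (3) asks only that certain first coordinates should not vanish. Condition~(1) also holds if the fields have the standard form $\dot x=-x$, $\dot y=y$ near the vertices. Condition~(2) is the usual transversality condition.

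The covectors $(\psi_e,0)$ and $(0,\phi_e)$ are values of a single flow-invariant covector along~$e$, which annihilates the two tangent spaces in Definition~\ref{D2.1}. This covector, applied to the first-order separation of the two manifolds, gives the differential of the splitting function. Condition~(3) says that at the common vertex the limiting direction of each of the edges $e$ and~$f$ is not annihilated by the limiting direction of the covector of the other. Genericity is therefore independent of the coordinates and is preserved when time is reversed.
\end{remark}

\begin{definition} \label{D2.8}
An edge~$f$ is \emph{separated} if the signs $\delta(e,f)$ are distinct for distinct paths $ef$.
\end{definition}

\begin{proposition} \label{P2.9}
If no vertex has two incoming edges, or if $k=m-1$, then every edge is separated.
\end{proposition}

\begin{proof}
The first case is trivial. In the second case $l=1$, so distinct edges $e$ and~$e'$ with the same target have $\alpha_{e'}=-\alpha_e$.
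\end{proof}

\section{The piecewise linear model} \label{S3}

In this section we construct a polytope from the graph and the signs. We write $t_+$ for $\max(t,0)$.

\begin{notation} \label{N3.1}
The functions~$g_\pi$ of $\theta\in\R^E$ are defined recursively by
$$g_e=\theta_e,\quad g_{\pi f}=\theta_f+\delta(e,f)\bigl(\e(e,f)g_\pi\bigr)_+,$$
where $e$ is the last edge of~$\pi$. For $\pi=e_1\ldots e_n$, the \emph{model wall}~$C_\pi$ is the set given by
$$\e(e_j,e_{j+1})g_{e_1\ldots e_j}>0\quad (0<j<n),\qquad g_\pi=0.$$
Types and strata are defined as before.
\end{notation}

We use the following known result. The cones are Reading's shards, the fan is a Cambrian fan \cite{R,RS}, and the polytope is that of~\cite{HL}; see~\cite{PPR} for an account in this form.

\begin{theorem} \label{T3.2}
Let $\tau_1,\ldots,\tau_{n-1}$ be signs, let $z_1,\ldots,z_n$ be coordinates on~$\R^n$, and let $z_0=0$. For $0\leq i<j\leq n$ let $S_{ij}$ be the cone given by
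$$z_i=z_j,\qquad \tau_h(z_h-z_i)\geq 0\quad (i<h<j).$$
Then the union of the~$S_{ij}$ is the union of the cones of codimension one in the normal fan of a convex realisation of the $n$-dimensional Stasheff polytope.
\end{theorem}

\begin{proposition} \label{P3.3}
The strata of the model are the relatively open cones in the normal fan of a polytope
$$P=\sum_\pi P_\pi,$$
where the Minkowski sum is over the maximal paths and $P_\pi$ is a Stasheff polytope whose dimension is the length of~$\pi$.
\end{proposition}

\begin{proof}
Given a path $\pi=e_1\ldots e_n$, let
\begin{align*}
&\sigma_1=1,\quad \tau_j=\sigma_j\e(e_j,e_{j+1}),\quad \sigma_{j+1}=\tau_j\delta(e_j,e_{j+1}),\\
&z_j=\sigma_1\theta_{e_1}+\ldots+\sigma_j\theta_{e_j}.
\end{align*}
By induction on~$j$, we have $g_{e_{i+1}\ldots e_j}=\sigma_j(z_j-z_i)$ as long as $\tau_h(z_h-z_i)>0$ for $i<h<j$. The model wall of $e_{i+1}\ldots e_j$ is therefore given by the conditions for~$S_{ij}$ with strict inequalities, and its closure is given by the conditions for~$S_{ij}$ themselves. Theorem~\ref{T3.2} provides a polytope~$P_\pi$ in the coordinate subspace of~$\pi$ such that $\theta$, as a linear form, has more than one maximum point on~$P_\pi$ if and only if $\theta\in\bar C_\rho$ for some subpath~$\rho$. A linear form has a unique maximum point on a Minkowski sum if and only if it has one on each summand. The union of the cones of codimension one in the normal fan of~$P$ is therefore the union of all the~$\bar C_\rho$.

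A point is in~$\bar C_\rho$ if and only if $\rho$ is a concatenation of paths whose model walls contain the point, and $C_\rho$ is obtained from~$\bar C_\rho$ by removing the closed walls of the proper initial subpaths. We may therefore use closed walls to define types.

Each~$\bar C_\rho$ is a convex cone spanning a hyperplane~$H_\rho$. These hyperplanes are distinct, because the equation of~$H_\rho$ involves precisely the edges of~$\rho$. By considering points which lie on only one hyperplane, we see that each cone of codimension one lies in some~$\bar C_\rho$ and that each~$\bar C_\rho$ is a union of such cones. The type is therefore constant on each relatively open cone. The span of the normal cone of a face is the intersection of the hyperplanes orthogonal to the edges of that face, so it is the intersection of the~$H_\rho$ for $\rho$ in the type. The relatively open cones of a given type are thus disjoint connected open subsets of one linear subspace. It follows that they are the strata.
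\end{proof}

\section{Regular families of functions} \label{S4}

We will now fix the language for our estimates. Our functions depend on a small point $\theta\in\R^E$ and on a point~$v$ of a small closed ball~$B$ centred at~$0$ in~$\R^E$. They are continuous, and for fixed~$\theta$ they are differentiable in the other variables. We never differentiate with respect to~$\theta$.

The constants implied by $O$ and~$\asymp$ are independent of all variables; if a hypothesis holds only for some values of~$\theta$, then the conclusion holds uniformly for those values. A quantity is $o(1)$ if it tends to zero uniformly as $\theta$ and~$v$ tend to zero, together with $a$ and~$y$ when these occur as independent variables.

Let $\omega(t)=t\log(1/t)$, with $\omega(0)=0$. For small $t\geq 0$ this function is increasing and concave, and
\begin{equation} \label{E4.1}
t\leq\omega(t),\qquad s\omega(t)\leq\omega(st)\quad (0\leq s\leq 1).
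\end{equation}

\begin{definition} \label{D4.1}
A real function $\gamma(\theta,v)$ is \emph{tame} if it tends to zero with~$\theta$ uniformly in~$v$, if its sign (positive, negative or zero) is independent of~$v$, and if $\d_v\gamma=O(\omega(|\gamma|))$.
\end{definition}

\begin{definition} \label{D4.2}
Let $\Delta(\theta,v)$ be small and nonnegative, and let $F$ be a function of $\theta$, of~$v$, of $s\in[0,1]$, and of further variables~$\zeta$. Then $F$ is \emph{$\Delta$-regular} if
$$F=O(1),\quad \d_vF=O(1),\quad \d_sF=O(\Delta),\quad \d_v\d_sF=O(\omega(\Delta)),$$
and if the same holds for the partial derivatives of~$F$ with respect to~$\zeta$ up to a prescribed order. Two functions $F_0$ and~$F_1$ not involving~$s$ are \emph{$\Delta$-close} if $F_s=(1-s)F_0+sF_1$ is $\Delta$-regular.
\end{definition}

The two ends of a $\Delta$-regular function are $\Delta$-close, by integration over~$s$.

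\begin{proposition} \label{P4.3}
Sums and products of $\Delta$-regular functions are $\Delta$-regular. If the prescribed order is lowered by two, then the same is true for a function obtained by substituting $\Delta$-regular functions for some of the variables~$\zeta$ in a $\Delta$-regular function. It is also true for a bounded solution~$\chi$ of an implicit equation $F(\zeta,\chi)=0$, where $F$ is $\Delta$-regular and $\d_\chi F$ has a bounded inverse.
\end{proposition}

\begin{proof}
Expand the required derivative by the product and chain rules. If $\d_s$ is not applied then every factor is bounded. If $\d_s$ is applied then it occurs in exactly one factor of each term. That factor is $O(\Delta)$, or $O(\omega(\Delta))$ if it also contains~$\d_v$, and the other factors are bounded. For an implicit equation, each derivative of~$\chi$ is $(\d_\chi F)^{-1}$ times a sum of such terms involving only lower derivatives of~$\chi$, so we can use induction.
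\end{proof}

We will use this proposition a number of times which depends only on the graph. We take $r$ in Definition~\ref{D2.4} so large that the prescribed order never falls below three.

\section{Sheets} \label{S5}

An unstable manifold meets a later cross-section in the graph of a function. In this section we follow these graphs along an edge and past a vertex, using the vector field~$X_v$.

\begin{definition} \label{D5.1}
A \emph{sheet} on an edge~$e$ is a function $G(a)$ with values in~$\R^l$, defined on a fixed small ball in~$\R^{k-1}$ and depending on $\theta$ and~$v$, with the following properties: $G$ tends uniformly to zero with~$\theta$; we have $\d_vG=O(1)$; the same is true for the derivatives with respect to~$a$ up to the prescribed order.
\end{definition}

\begin{notation} \label{N5.2}
Let $G$ be a sheet on~$e$, and consider the equation
\begin{equation} \label{E5.1}
\eta_e(a,G(a),v)+(c-v_e)n_e=y.
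\end{equation}
As a function of $(a,c)$, the left hand side is $C^1$-close to a fixed map with invertible derivative at the origin. For $y$ in a fixed ball there is therefore a unique solution
$$a=A_G(y),\quad c=c_G(y)$$
in a fixed neighbourhood of the origin. We write
$$x_G(y)=\xi_e\bigl(A_G(y),G(A_G(y)),v\bigr),\quad L_G(y)=\int_0^1(\d_yc_G)(ty)\,dt,$$
so that $c_G(y)-c_G(0)=L_G(y)y$.
\end{notation}

If $G=0$ then $c_G(0)=0$, because $v_e$ is the splitting function.

\begin{proposition} \label{P5.3}
If $G$ is a sheet on~$e$, then
$$x_G(y)=\alpha_e+o(1),\quad L_G(y)=\phi_e+o(1).$$
If $G_0$ and~$G_1$ are $\Delta$-close sheets, then $c_{G_s}$, $x_{G_s}$ and~$L_{G_s}$ are $\Delta$-regular, and there are points $a_s=o(1)$ such that
\begin{equation} \label{E5.2}
c_{G_0}(0)-c_{G_1}(0)=\int_0^1\bigl(\psi_e+o(1)\bigr)\bigl[(G_1-G_0)(a_s)\bigr]\,ds.
\end{equation}
\end{proposition}

\begin{proof}
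We have $A_G(y)=o(1)$, which gives the formula for~$x_G$. Let $\phi$ be the linear form which has value~$1$ on~$n_e$ and vanishes on the image of $\d_a\eta_e+\d_x\eta_e\,\d_aG$ at the solution of~\eqref{E5.1}; thus $\phi=\phi_e+o(1)$. If we differentiate \eqref{E5.1} with respect to~$y$ and apply~$\phi$, then we get $\d_yc_G=\phi$. This gives the formula for~$L_G$. If we put $G=G_s$ and $y=0$, differentiate with respect to~$s$, and apply~$\phi$, then we get
$$\d_sc_{G_s}(0)=-\phi\,\d_x\eta_e\bigl[(G_1-G_0)(A_{G_s}(0))\bigr].$$
This gives~\eqref{E5.2}. Regularity follows from Proposition~\ref{P4.3}.
\end{proof}

Next we pass the middle vertex of a path $ef$. For the rest of this section $\Lambda$, $M$ and~$\nu$ refer to that vertex, and
$$\e=\e(e,f),\quad \delta=\delta(e,f),\quad \kappa=|\phi_e(\bar\beta_f)|.$$

\begin{notation} \label{N5.4}
Let $G$ be a sheet on~$e$. For large~$T$ and small~$a$ let
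$$y=\exp(-TM)\beta_f(a),\quad K=\e L_G(y)\exp(-T(M-\mu))\beta_f(a),$$
so that $\e L_G(y)y=\exp(-\mu T)K$. As $T\to\infty$, the derivative $\d_TK$ tends to zero and $K$ tends to $\kappa+o(1)$. We can therefore fix~$T_0$ and the ranges of the variables so that $\kappa/2\leq K\leq 2\kappa$ and $\exp(-\mu T)K$ is strictly decreasing for $T\geq T_0$. For small~$\gamma$, the equation
\begin{equation} \label{E5.3}
L_G(y)y=\gamma
\end{equation}
then has one solution $T\geq T_0$ if $\e\gamma>0$, and none otherwise. Using this solution we define
$$(G,\gamma)^f(a)=\begin{cases}\exp(-T\Lambda)x_G(y)& (\e\gamma>0),\\ 0& (\e\gamma\leq 0).\end{cases}$$
\end{notation}

The following is the main estimate.

\begin{proposition} \label{P5.5}
For $i=0,1$ let $G_i$ be a sheet on~$e$, let $\gamma_i$ be tame, and let
$$t_i=(\e\gamma_i)_+,\quad G_i'=(G_i,\gamma_i)^f.$$
Then $G_0'$ and~$G_1'$ are sheets on~$f$.

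Suppose that $\Delta=t_1-t_0$ is positive. If $t_0>0$, suppose also that $G_0$ and~$G_1$ are $\Delta$-close and that $\d_v\Delta=O(\omega(\Delta))$. Let $D=t_1^\nu-t_0^\nu$. Then $G_0'$ and~$G_1'$ are $D$-close, and
$$\delta\bigl(c_{G_0'}(0)-c_{G_1'}(0)\bigr)\asymp D;$$
in particular the left hand side is positive.
\end{proposition}

\begin{proof}
We work under the hypotheses of the second paragraph. If $t_0=0$ then $G_0'=0$ whatever $G_0$ may be, and we replace $G_0$ by~$G_1$. In both cases $G_s$ is now $\Delta$-regular and $\d_v\Delta=O(\omega(\Delta))$.

First let $t$ be an independent variable with $0<t\leq t_1$. Write
$$S=-\log t,\quad T=S/\mu+R.$$
Equation~\eqref{E5.3} for $G_s$ and $\gamma=\e t$ becomes $\mu R=\log K$, so $R$ is bounded. Regard the diagonal entries of $\exp(-TM)$, $\exp(-T(M-\mu))$ and $\exp(-T(\Lambda-\lambda))$ as functions of $S$, $R$ and~$v$. Each entry is either identically~$1$, or decays exponentially in~$S$ together with its derivatives. By Propositions \ref{P4.3} and~\ref{P5.3}, $K$ is a $\Delta$-regular function of $(S,R,a)$, and $\d_SK$ and $\d_RK$ are $o(1)$. The solution~$R$ is therefore a $\Delta$-regular function of $(S,a)$ with $\d_SR=o(1)$. We get
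$$(G_s,\e t)^f=t^\nu Q,\quad Q=K^{-\nu}\exp(-T(\Lambda-\lambda))x_{G_s}(y),$$
where $Q$ is a $\Delta$-regular function of $(S,a)$ such that
$$Q=\kappa^{-\nu}\bar\alpha_e+o(1),\quad \d_SQ=o(1).$$

Now put $t=t_s=t_0+s\Delta$. We have $G_1'-G_0'=\int_0^1J\,ds$, where
$$J=\Delta t_s^{\nu-1}(\nu Q-\d_SQ)+t_s^\nu\d_sQ.$$
The last term is $O(\Delta t_s^\nu)$, and $\int_0^1\nu\Delta t_s^{\nu-1}\,ds=D$. It follows that $G_1'-G_0'$ and its derivatives with respect to~$a$ are $O(D)$, and that
\begin{equation} \label{E5.4}
G_1'-G_0'=D\bigl(\kappa^{-\nu}\bar\alpha_e+o(1)\bigr).
\end{equation}

Next we differentiate with respect to~$v$. Since $\omega$ is concave, we have $\d_vt_s=O(\omega(t_s))$, so that $\d_v\log t_s=O(|\log t_s|)$. We also have $\d_v\log\Delta=O(|\log\Delta|)$ and $t_s\geq s\Delta$. The total derivative of~$J$ with respect to~$v$ is therefore
$$O\bigl(\Delta t_s^{\nu-1}(|\log\Delta|+|\log s|)\bigr).$$
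Because $st_1\leq t_s\leq t_1$ and $\nu$ stays in a compact subset of $(0,\infty)$, we have
$$\int_0^1t_s^{\nu-1}|\log s|\,ds\asymp t_1^{\nu-1}\asymp\int_0^1t_s^{\nu-1}\,ds.$$
These bounds justify differentiation under the integral sign, and they give $\d_v(G_1'-G_0')=O(D|\log\Delta|)$. Now $D=O(\Delta^{\min(\nu,1)})$, hence $|\log\Delta|=O(|\log D|)$, hence
$$\d_v(G_1'-G_0')=O(\omega(D)).$$
The same computation applies to the derivatives with respect to~$a$.

The case $t_0=0$ of these estimates shows that $G_i'=O(t_i^\nu)$ and $\d_vG_i'=O(\omega(t_i^\nu))$, with their derivatives in~$a$, for any sheet~$G_i$ and tame~$\gamma_i$. The function~$G_i'$ is continuous where $t_i>0$ because the solution of~\eqref{E5.3} is unique, and it is continuous where $t_i=0$ by the first of these bounds. Therefore $G_i'$ is a sheet. The estimates now say that $G_0'$ and~$G_1'$ are $D$-close. The final assertion follows from \eqref{E5.2} and~\eqref{E5.4}, because $\delta\psi_f(\bar\alpha_e)>0$.
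\end{proof}

\section{Equations for the walls} \label{S6}

We will now introduce the second copy of the parameter. It consists of functions $w_e(\theta,v)$ which tend uniformly to zero with~$\theta$.

\begin{notation} \label{N6.1}
For a path~$\pi$ with last edge~$e$, define $G_\pi$, $c_\pi$ and~$\gamma_\pi$ recursively by
$$G_e=0,\quad c_\pi=c_{G_\pi}(0),\quad \gamma_\pi=w_e-c_\pi,\quad G_{\pi f}=(G_\pi,\gamma_\pi)^f.$$
\end{notation}

We use this notation only when $\gamma_\pi$ is tame for every path~$\pi$ which can be extended at its end. Every~$G_\pi$ is then a sheet, by Proposition~\ref{P5.5}. Note that $G_\pi$ and~$c_\pi$ do not involve the function~$w_e$ of the last edge.

\begin{proposition} \label{P6.2}
Let $\theta$ be small, and let $u$ be a point of~$B$ such that $w_e(\theta,u)=u_e$ for all~$e$. Let $\pi=e_1\ldots e_n$. Then $u\in W_\pi$ if and only if
$$\e(e_j,e_{j+1})\gamma_{e_1\ldots e_j}(\theta,u)>0\quad (0<j<n),\qquad \gamma_\pi(\theta,u)=0.$$
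\end{proposition}

\begin{proof}
Since $N$ is small, a trajectory in~$N$ meets the cross-sections near their base points and spends a long time in each box which it crosses. The uniqueness statements in Notations \ref{N5.2} and~\ref{N5.4} therefore apply to it.

A trajectory from the first zero of~$\pi$ crosses~$\Sigma_{e_1}$ on the graph of $G_{e_1}=0$. Let $\rho$ be an initial subpath with last edge~$e$, suppose that the trajectory crosses~$\Sigma_e$ at $(a,G(a))$ with $G=G_\rho$, and suppose that it enters the next box at $(x,y)$. Then \eqref{E5.1} holds with $v=u$ and $c=u_e$, so that
$$a=A_G(y),\quad x=x_G(y),\quad L_G(y)y=u_e-c_\rho=\gamma_\rho.$$
If the trajectory ends at this vertex, then $y=0$ and $\gamma_\rho=0$. If it goes on to cross~$\Sigma_f$ at $(a',x')$ after time~$T$, then
$$y=\exp(-TM)\beta_f(a'),\quad x'=\exp(-T\Lambda)x;$$
hence $\e(e,f)\gamma_\rho>0$ and $x'=G_{\rho f}(a')$. By induction the conditions are necessary.

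Conversely, suppose that they hold. Start with $y=0$ in the last box and read the formulae backwards: each~$y$ determines a point~$a$ on the preceding cross-section, and this point determines $T$ and~$y$ in the preceding box by~\eqref{E5.3}. At each stage $c_G(y)=u_e$, so the pieces form a trajectory of~$X_u$. It comes from the first zero because $G_{e_1}=0$. As $\theta\to 0$ we have $u\to 0$, the times~$T$ tend to infinity, and the points~$a$ tend to zero. The trajectory therefore lies in~$N$.
\end{proof}

\section{Straightening the walls} \label{S7}

In this section we choose the functions~$w_e$ so that the gaps~$\gamma_\pi$ have the same signs as the functions~$g_\pi$ of the model. Order the edges so that $e$ is earlier than~$f$ whenever $ef$ is a path. Let $E'$ be an initial segment of~$E$ consisting of separated edges. The main case is $E'=E$; the extra generality is needed in Section~\ref{S8}.

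\begin{proposition} \label{P7.1}
There are functions~$w_f$ for $f\in E'$ with the following properties, where $\pi$ and~$\pi'$ are any paths with last edge~$f$.

\textup{(1)} The function~$w_f$ is strictly increasing in~$\theta_f$ and independent of the later coordinates of~$\theta$.

\textup{(2)} The function~$\gamma_\pi$ is tame and has the sign of~$g_\pi$.

\textup{(3)} The difference $\gamma_\pi-\gamma_{\pi'}$ is tame and has the sign of $g_\pi-g_{\pi'}$.

\textup{(4)} The sheets $G_\pi$ and~$G_{\pi'}$ are $|\gamma_\pi-\gamma_{\pi'}|$-close.
\end{proposition}

\begin{proof}
We use induction on~$f$. For paths~$\pi$ with last edge~$f$, the sheets~$G_\pi$ and the functions~$c_\pi$ are already defined. Let $b_\pi=\theta_f-g_\pi$; this depends only on earlier coordinates, and $b_f=c_f=0$. Whatever $w_f$ may be, we have
$$\gamma_\pi-\gamma_{\pi'}=c_{\pi'}-c_\pi,\quad g_\pi-g_{\pi'}=b_{\pi'}-b_\pi.$$
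We begin by proving (4) and the assertion about signs in~(3). There are three cases.

Suppose that $\pi=\rho f$ and $\pi'=f$. The assertions are trivial if $\e\gamma_\rho\leq 0$, and otherwise they follow from Proposition~\ref{P5.5} with $\gamma_0=0$.

Suppose that $\pi=\rho f$ and $\pi'=\rho'f$, where $\rho$ and~$\rho'$ have the same last edge. Let $t_1=(\e\gamma_\rho)_+$ and $t_0=(\e\gamma_{\rho'})_+$. By the inductive hypothesis, $t_1-t_0$ has the sign of $(\e g_\rho)_+-(\e g_{\rho'})_+$, and we may assume that $t_0\leq t_1$. If $t_0=t_1=0$ then both sheets are zero. If $t_0=t_1>0$ then $G_\rho=G_{\rho'}$ by~(4), hence $G_\pi=G_{\pi'}$. If $t_0<t_1$ then the inductive hypothesis allows us to apply Proposition~\ref{P5.5}, which gives both assertions.

Finally suppose that $\pi=\rho f$ and $\pi'=\rho'f$, where $\rho$ and~$\rho'$ have different last edges. Since $f$ is separated, $0$ lies between $b_\pi$ and~$b_{\pi'}$. By the first case, $c_\pi$ and~$c_{\pi'}$ have the signs of $b_\pi$ and~$b_{\pi'}$. Their difference therefore has the correct sign, and
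$$|c_\pi-c_{\pi'}|=|c_\pi|+|c_{\pi'}|.$$
We obtain (4) by comparing both sheets with $G_f=0$.

It follows from (4) and Proposition~\ref{P5.3} that $c_\pi-c_{\pi'}$ is tame. This completes the proof of~(3).

The numbers $b_\pi$ and~$c_\pi$ are in the same order, with the same coincidences. Let $H$ be the increasing homeomorphism of~$\R$ which takes each~$b_\pi$ to~$c_\pi$, is affine between consecutive points~$b_\pi$, and has slope~$1$ on the two unbounded intervals. Define
$$w_f=H(\theta_f).$$
This function satisfies~(1), and it tends to zero with~$\theta$. It is continuous at points where $\theta_f$ differs from all the~$b_\pi$, since coincident points~$b_\pi$ have coincident images; by monotonicity it is then continuous everywhere.

We have $\gamma_\pi=H(\theta_f)-H(b_\pi)$, which has the sign of~$g_\pi$. For fixed~$\theta$, this is a sum of a bounded number of terms of the same sign. Each term is either independent of~$v$ or of the form $s(c_\rho-c_{\rho'})$, where $s\in[0,1]$ is independent of~$v$. By (3) and~\eqref{E4.1}, each term has derivative $O(\omega(|\gamma_\pi|))$. This proves~(2).
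\end{proof}

For $f\notin E'$ we put $w_f=\theta_f$. We can now make the two copies of the parameter equal.

\begin{proposition} \label{P7.2}
For small~$\theta$ there is a unique point $u=\Phi(\theta)$ of~$B$ such that $w(\theta,u)=u$. The map~$\Phi$ is a homeomorphism between neighbourhoods of~$0$, with $\Phi(0)=0$. For $f\notin E'$ it is Lipschitz in~$\theta_f$ with constant~$2$.
\end{proposition}

\begin{proof}
Every~$w_f$ is tame, because $w_f=\gamma_f$ for $f\in E'$. For small~$\theta$ the map $v\mapsto w(\theta,v)$ therefore takes $B$ into itself and has derivative of norm at most~$1/2$. It has a unique fixed point, which depends continuously on~$\theta$. The Lipschitz estimate follows in the same way.

If $\Phi(\theta)=\Phi(\theta')=u$, then $w(\theta,u)=w(\theta',u)$. By Proposition~\ref{P7.1}(1), the coordinates of $\theta$ and~$\theta'$ are equal one after another. Thus $\Phi$ is continuous and injective, and the result follows by invariance of domain.
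\end{proof}

\begin{theorem} \label{T7.3}
If every edge is separated, then $\Phi$ takes $C_\pi$ onto~$W_\pi$ near~$0$ for every path~$\pi$, and the bifurcation diagram is dual to the polytope of Proposition~\ref{P3.3}.
\end{theorem}

\begin{proof}
Take $E'=E$. By Propositions \ref{P6.2} and~\ref{P7.1}(2), we have $\Phi(\theta)\in W_\pi$ if and only if $\theta\in C_\pi$. Hence $\Phi$ preserves types, and the result follows from Proposition~\ref{P3.3}.
\end{proof}

\section{Examples} \label{S8}

We will now show that the signs matter and that separation cannot be omitted from Theorem~\ref{T7.3}. We first construct catastrophes with prescribed signs.

\begin{proposition} \label{P8.1}
Let $\Gamma$ be a finite directed graph without directed cycles. At each vertex choose $\Lambda$ and~$M$ with rationally independent positive diagonal entries, each in increasing order. For each edge choose unit vectors $\alpha_e\in\R^l$ and $\beta_e\in\R^k$ with non-zero first coordinates, such that edges with the same target have distinct~$\alpha_e$ and edges with the same source have distinct~$\beta_e$.

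Then $\Gamma$ is realised by a catastrophe with these eigenvalues which has a generic unfolding by gradient fields. The signs $\e(e,f)$ and $\delta(e,f)$ are those of the first coordinates of $\beta_f$ and~$\alpha_e$ respectively.
\end{proposition}

\begin{proof}
Take a box with the given linear field for each vertex. For each edge attach a flow box joining a neighbourhood of $(0,\beta_e)$ to a neighbourhood of $(\alpha_e,0)$ in the boundaries of the appropriate boxes. Choose the transition map so that $\eta_e(a,x)=(x_1,a)$ and so that $\xi_e$ parametrises the unit sphere near~$\alpha_e$ by $x_2,\ldots,x_l$. The interior of the union is a manifold with a vector field. If $n_e$ is the first basis vector, then $\phi_e$ and~$\psi_e$ are the first coordinate functions, so the signs are as stated. Unfold the field inside the flow boxes so as to add $u_en_e$ to~$\eta_e$ near the origin. The splitting functions are then the~$u_e$.

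On each vertex box the field is the negative Euclidean gradient of a constant plus $\frac12(x\cdot\Lambda x-y\cdot My)$. Choose the constants to decrease rapidly along the edges. The function then extends over the flow boxes with negative derivative along the trajectories. The fields are locally its negative gradients for suitable metrics, and these metrics can be combined by a partition of unity.
\end{proof}

\begin{example} \label{X8.2}
Let $\Gamma$ have three edges $e$, $f$, $f'$ and maximal paths $ef$, $ef'$, and let $k\geq 2$. Every edge is separated, and the signs $\e(e,f)$ and $\e(e,f')$ can be chosen freely. If they are equal, then the model has $9$ open regions on one side of the plane $\theta_e=0$ and $4$ on the other. If they are opposite, then it has $6$ on each side. The same graph therefore gives polytopes with $13$ and with $12$ vertices.
\end{example}

For the second example we use the \emph{diamond}. This is the graph with six vertices and with edges
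$$e\colon o\to p,\quad f_i\colon p\to r_i,\quad f_i'\colon r_i\to q,\quad e'\colon q\to o'\qquad (i=1,2).$$

\begin{proposition} \label{P8.3}
Consider a generic unfolding of a diamond in which all the signs are positive and the exponents of $r_1$ and~$r_2$ are greater than~$1$. Then every sufficiently small open neighbourhood~$U$ of~$0$ has a stratum whose closure meets another stratum without containing it.
\end{proposition}

\begin{proof}
Every edge other than~$e'$ is separated, so we can use Section~\ref{S7} with $E'=E\setminus\{e'\}$. Proposition~\ref{P6.2} applies because no edge follows~$e'$. We identify $\theta$ with $\Phi(\theta)$. For paths not containing~$e'$ the walls are the model walls. For a path~$\pi$ ending with~$e'$ the inequalities are those of the model, and the equation is $\theta_{e'}=c_\pi(\theta,\Phi(\theta))$.

Let $\pi_i=ef_if_i'e'$, and consider the points with
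\begin{equation} \label{E8.1}
\theta_e=z_0\geq 0,\quad \theta_{f_i}=-\theta_{f_i'}=z_i>0\quad (i=1,2).
\end{equation}
If $z_0=\theta_{e'}=0$ then the type is $\{e,e',f_1f_1',f_2f_2'\}$. The points of this kind with $z_1$ and~$z_2$ small form a square~$Z$ contained in a single stratum of~$U$. If $z_0>0$ and $\theta_{e'}\neq 0$, then the type consists of $f_1f_1'$, of $f_2f_2'$, and of those~$\pi_i$ for which $\theta_{e'}=c_{\pi_i}$. Conversely, a point of type
$$\mathcal T=\{f_1f_1',\ f_2f_2',\ \pi_1\}$$
satisfies~\eqref{E8.1} with $z_0>0$, and $c_{\pi_1}\neq c_{\pi_2}$ there. The sign of $c_{\pi_1}-c_{\pi_2}$ is therefore constant on each stratum of type~$\mathcal T$.

We will estimate the~$c_{\pi_i}$ for $z_0>0$. Write $\nu_p$, $\nu_i$ and~$\nu_q$ for the exponents of $p$, $r_i$ and~$q$. By the construction of~$w$ and by Proposition~\ref{P7.1}(2), we have
$$\gamma_e=z_0,\quad \gamma_{f_i}=z_i,\quad \gamma_{f_if_i'}=0.$$
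Apply Proposition~\ref{P5.5} at $p$, $r_i$ and~$q$ in turn. When $z_0$ is sufficiently small compared with $z_1$ and~$z_2$, we get
\begin{align*}
&\gamma_{ef_i}-z_i\asymp z_0^{\nu_p},\\
&\gamma_{ef_if_i'}\asymp\gamma_{ef_i}^{\nu_i}-z_i^{\nu_i}\asymp z_0^{\nu_p}z_i^{\nu_i-1},\\
&-c_{\pi_i}\asymp\bigl(z_0^{\nu_p}z_i^{\nu_i-1}\bigr)^{\nu_q}.
\end{align*}
Hence, uniformly in~$v$,
$$c_{\pi_1}/c_{\pi_2}\asymp\bigl(z_1^{\nu_1-1}/z_2^{\nu_2-1}\bigr)^{\nu_q}.$$
Since $\nu_1>1$, we can fix~$z_2$ and then take $z_1$ very small to get a point $\theta^-\in Z$ near which the ratio is less than~$1$ at all points~\eqref{E8.1} with $z_0>0$. In the same way there is a point $\theta^+\in Z$ near which it is greater than~$1$. It follows that no stratum of type~$\mathcal T$ has both $\theta^-$ and~$\theta^+$ in its closure.

It remains to find such a stratum with $\theta^-$ in its closure. The function $c_{\pi_1}(\theta,v)$ is independent of~$\theta_{e'}$, and it is tame by Propositions \ref{P5.3} and~\ref{P5.5}. By Proposition~\ref{P7.2}, the right hand side of the equation $\theta_{e'}=c_{\pi_1}(\theta,\Phi(\theta))$ is therefore a contraction in~$\theta_{e'}$. Keep $z_1$ and~$z_2$ at their values for~$\theta^-$. The solution is continuous in~$z_0$, is negative for $z_0>0$, and tends to zero with~$z_0$. For small positive~$z_0$ it gives a curve of points of type~$\mathcal T$ converging to~$\theta^-$. The stratum containing this curve has the required property.
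\end{proof}

\section{The polytopes of catastrophes} \label{S9}

We can now collect the results. Recall that the unfoldings are generic in the sense of Definition~\ref{D2.6}.

\begin{theorem} \label{T9.1}
In every dimension and index, the bifurcation diagram of a generic unfolding of a chain of $n$ handle slides is dual to the $n$-dimensional Stasheff polytope.

More generally, if no vertex of a catastrophe has two incoming edges, or if no vertex has two outgoing edges, then the diagram is dual to a Minkowski sum of Stasheff polytopes, one for each maximal path.
\end{theorem}

\begin{proof}
If no vertex has two incoming edges, then we use Proposition~\ref{P2.9} and Theorem~\ref{T7.3}. A chain is of this kind and has only one maximal path. The remaining case follows by reversing time, which does not change the walls and preserves genericity (Remark~\ref{R2.7}).
\end{proof}

\begin{theorem} \label{T9.2}
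Let $0<k<m$.

\textup{(1)} If $k=1$ or $k=m-1$, then the bifurcation diagram of every generic unfolding of every catastrophe of index~$k$ on an $m$-manifold is dual to a convex polytope. The polytope is a Minkowski sum of Stasheff polytopes, one for each maximal path, and it depends only on the graph and the signs.

\textup{(2)} If $2\leq k\leq m-2$, then there is a catastrophe of index~$k$ with six edges on an $m$-manifold which has generic unfoldings, none of which has a bifurcation diagram dual to a polytope. In each of these diagrams the closure of some stratum is not a union of strata.
\end{theorem}

\begin{proof}
For $k=m-1$ we use Proposition~\ref{P2.9} and Theorem~\ref{T7.3}. Reversal of time takes index~$1$ to index $m-1$, so this proves~(1).

Now suppose that $k\geq 2$ and $l\geq 2$. Both $\R^k$ and~$\R^l$ contain distinct unit vectors with positive first coordinates. By Proposition~\ref{P8.1} there is a diamond with a generic unfolding in which all the signs are positive and in which $\lambda>\mu$ at $r_1$ and~$r_2$. These strict inequalities concern only the catastrophe, so Proposition~\ref{P8.3} applies to all of its generic unfoldings. This proves~(2).
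\end{proof}

\end{document}
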